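\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Ls}{\mathcal L}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bin}{b^{\mathrm{in}}}
\newcommand{\bout}{b^{\mathrm{out}}}

\begin{document}
\title{\bf The optimal range of existence for the porous\\ medium equation with nonlocal pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of $u_t=\nabla\cdot(u^{m-1}\nabla(-\Delta)^{-s}u)$ in $\RN$, $0<s<1$, whose initial datum is a finite measure. Stan, del Teso and V\'azquez constructed weak solutions for $m>1$. We extend existence, with conservation of mass, the smoothing effect and the energy estimates, to all $m>m_c=1-2(1-s)/N$. This range is optimal: for $m\le m_c$ there is no entropy solution of finite mass on any time interval. For $m_c<m<2$ our solutions are strictly positive, which establishes infinite speed of propagation in every dimension. For compactly supported data we obtain matching upper and lower bounds and the exact tail.
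\end{abstract}

\section{Introduction}

This paper concerns nonnegative solutions of the Cauchy problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\partial_tu=\nabla\cdot\big(u^{m-1}\nabla(-\Delta)^{-s}u\big)&\text{in }\RN\times(0,T),\\[1mm]
u(\cdot,0)=\mu&\text{in }\RN,
\end{array}\right.
\end{equation}
where $N\ge1$, $0<s<1$, and $\mu$ belongs to the set $\mathcal M^+(\RN)$ of finite nonnegative Radon measures. The density $u$ is driven by the pressure $(-\Delta)^{-s}u$, with mobility $u^{m-1}$. We ask for which real exponents $m$ the problem can be solved.

The case $m=2$ goes back to Biler, Karch and Monneau \cite{BKM} and to Caffarelli and V\'azquez \cite{CV}. Stan, del Teso and V\'azquez \cite{STV19} proved existence for every $m>1$ and every $\mu\in\mathcal M^+(\RN)$. Signed solutions and nonlinear pressure laws are treated in \cite{NV,DD}, again with a positive power as mobility. When $m<1$ the mobility is infinite at vacuum, and in the whole space we know only of special solutions. In \cite{STV15} self-similar solutions of finite mass are found for $m_c<m<2$, where
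\[
m_c=1-\frac{2(1-s)}N ,
\]
and self-similar solutions of infinite mass are found for some $m\le m_c$. The closest general result is due to Chodron de Courcel \cite{C}, who works on the torus. He proves a positive lower bound for $1<m<2$, and existence and positivity for $m<1$ and data of finite energy (with extra integrability if $m\le m_c$). His lower bound comes from the minimum principle on a compact domain and has no counterpart in $\RN$.

Our first result is that \eqref{P} has a mass-preserving solution for every $\mu\in\mathcal M^+(\RN)$ as soon as $m>m_c$. Our second result is that for $m\le m_c$ there is no entropy solution of finite mass, even for a short time. The entropy condition holds for classical solutions and for the solutions we construct. For $s\le1/2$ we show that it is automatic for weak solutions that are locally bounded away from zero.

A third contribution concerns propagation. Its speed is finite for $m\ge2$ \cite{CV,STV16,STV19}. For $1<m<2$ it was shown to be infinite in dimension one \cite{STV16}, by a comparison principle for the integrated equation which is not available in higher dimensions; see \cite{TGJ} for a recent account. We prove a pointwise lower bound for all $N\ge1$ and all $m_c<m<2$, and we determine the tail of the solution, including its constant.

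Positivity is also the key to existence, since it keeps the mobility finite. As in the method of true supersolutions of \cite{CV}, we examine the first point of contact with a barrier. At such a point the drift and the diffusion combine into one integral operator. For a barrier with the self-similar decay, its kernel is positive on the bulk of the mass precisely when $m>m_c$. The barrier therefore works as long as most of the mass stays in a ball. Conversely, the barrier and the entropy dissipation bound the flux out of that ball, and the two estimates close.

We end with a comparison with related models. The local equation ($s=0$) and the equation $u_t+(-\Delta)^{1-s}u^m=0$ can be solved for all integrable data and all $m>0$ \cite{V06,PQRV}. Below their critical exponents mass is lost gradually, and non-existence occurs only for $m\le0$ \cite{V92,BSV}. Problem \eqref{P} has no such intermediate range. Heuristically, the pressure gradient at a large distance $R$ is fixed by the total mass, however small $u$ is there. The flux through $\partial B_R$ is then of order $R^{-2(1-s)}u^{m-1}$, which is unbounded if $u=o(R^{-N})$ and $m\le m_c$. For the limit case $s=1$, see \cite{CGV,CE}.

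\section{Statement of the main results}

We write $\sigma=1-s$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and
\[
\Ls u(x)=(-\Delta)^\sigma u(x)=\mathrm{P.V.}\!\int(u(x)-u(y))J(x-y)\,dy,\qquad J(z)=c_{N,\sigma}|z|^{-N-2\sigma}.
\]
With $b[u]=-\nabla(-\Delta)^{-s}u$ and $f(r)=r^{m-1}$, the equation reads $u_t+\nabla\cdot(f(u)b[u])=0$. The weight $\omega=\langle x\rangle^{1-N-2\sigma}$ is the one needed to define $b[u]$. The range $m\ge2$ is covered by \cite{STV19}, so we assume $m<2$ from now on.

\begin{defn}\label{def:weak}
A function $u\ge0$ is a weak solution of \eqref{P} in $(0,T)$ if:

(i) $u\in L^\infty(0,T;L^1(\omega\,dx))$, and $u\in L^\infty(\RN\times(\tau,T))\cap L^2(\tau,T;H^\sigma_\loc(\RN))$ for all $\tau>0$;

(ii) $u>0$ a.e.\ when $m<1$, and $f(u)b[u]\in L^1_\loc(\RN\times[0,T))$;

(iii) for all $\varphi\in C_c^1(\RN\times[0,T))$,
\[
\int_0^T\!\!\int\big(u\varphi_t+f(u)b[u]\cdot\nabla\varphi\big)\,dx\,dt+\int\varphi(\cdot,0)\,d\mu=0 .
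\]
It has finite mass if $u\in L^\infty(0,T;L^1(\RN))$.
\end{defn}

This is the formulation of \cite{STV19}, together with the regularity (i) that the solutions constructed there have when $m<2$.

An \emph{entropy} is a convex function $\eta\in W^{2,\infty}_\loc([0,\infty))$ that vanishes near $0$. We define $q$ and $\Psi$ by $q'=\eta'f'$, $\Psi''=\eta''f$ and $q(0)=\Psi(0)=\Psi'(0)=0$, and we set
\[
D[u](x)=\int B(x,y)J(x-y)\,dy,\qquad B(x,y)=\int_{u(x)}^{u(y)}\Psi''(r)\,(u(y)-r)\,dr\ge0 .
\]

\begin{defn}
A weak solution is an entropy solution if, for every entropy $\eta$,
\begin{equation}\label{entropy}
\partial_t\eta(u)+\nabla\cdot\big(q(u)b[u]\big)+\Ls\Psi(u)+D[u]\le0\qquad\text{in }\mathcal D'(\RN\times(0,T)).
\end{equation}
\end{defn}

This is a condition of Kruzhkov type; compare \cite{A,CE}. Classical positive solutions satisfy it with equality, by \eqref{chain} below. We shall use the exponents
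\[
\nu=N(m-1)+2\sigma=N(m-m_c),\qquad\beta=\frac{N+2\sigma}{2-m}.
\]
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N,s,m$.

\begin{theorem}[\textbf{Existence}]\label{T1}
Let $m_c<m<2$ and let $\mu\in\mathcal M^+(\RN)$ have mass $M>0$. There is a function $u$ which is an entropy solution of \eqref{P} in $(0,T)$ for every $T$. The map $t\mapsto u(t)$ is narrowly continuous on $[0,\infty)$, with $u(0)=\mu$, and the following properties hold.
\begin{enumerate}
\item \textbf{(Conservation of mass)} $\int u(t)\,dx=M$ for all $t>0$.
\item \textbf{(Smoothing effect)} $\|u(t)\|_\infty\le CM^{2\sigma/\nu}t^{-N/\nu}$ for all $t>0$.
\item \textbf{($L^p$ energy estimate)} For $1<p<\infty$, a.e.\ $\tau>0$ and all $t>\tau$,
\begin{equation}\label{Lp}
\int u^p(t)\,dx+p(p-1)\int_\tau^t\mathcal D_p(u)\,dt'\le\int u^p(\tau)\,dx,
\end{equation}
where $\mathcal D_p(u)=\frac12\iint(u(x)-u(y))\big(\int_{u(y)}^{u(x)}r^{m+p-3}dr\big)J(x-y)\,dx\,dy$.
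\item \textbf{(Second energy estimate)} If $N>2s$, then for a.e.\ $\tau>0$ and all $t>\tau$,
\[
\tfrac12\|(-\Delta)^{-s/2}u(t)\|_2^2+\int_\tau^t\!\!\int u^{m-1}|b[u]|^2\,dx\,dt'\le\tfrac12\|(-\Delta)^{-s/2}u(\tau)\|_2^2 .
\]
\end{enumerate}
In 3 and 4 one may take $\tau=0$ when the right-hand side is finite for $\mu$.
\end{theorem}

\begin{theorem}[\textbf{Positivity and tails}]\label{T2}
Let $u$ be the solution of Theorem \ref{T1} and let $\ell(t)=(M^{m-1}t)^{1/\nu}$. The following statements hold for every $t>0$ and a.e.\ $x$.
\begin{enumerate}
\item \textbf{(Lower bound)} There is $M_0=M_0(N,s,m)\in(0,1)$ such that, if $R_\mu\ge0$ satisfies $\mu(\{|x|>R_\mu\})\le M_0M/2$, then
\begin{equation}\label{lower}
u(x,t)\ge c\,(Mt)^{\frac1{2-m}}\big(R_\mu+\ell(t)+|x|\big)^{-\beta}.
\end{equation}
\item \textbf{(Upper bound)} If $\mu$ is supported in $\{|x|\le R_0\}$, then
\begin{equation}\label{upper}
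u(x,t)\le C\,(Mt)^{\frac1{2-m}}(|x|-R_0)^{-\beta}\qquad\text{for }|x|>R_0.
\end{equation}
\item \textbf{(Exact tail)} If $\mu$ has compact support, then
\begin{equation}\label{tail}
\operatorname*{ess\,lim}_{|x|\to\infty}|x|^\beta u(x,t)=(c_*Mt)^{\frac1{2-m}},\qquad c_*=\frac{N(m-m_c)}{2\sigma}\,c_{N,\sigma}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Non-existence}]\label{T3}
Let $m\le m_c$ and $T>0$.
\begin{enumerate}
\item[(a)] Whatever $\mu$ is, \eqref{P} has no entropy solution of finite mass in $(0,T)$.
\item[(b)] If $\mu=u_0\in L^1\cap L^\infty$, there is no bounded entropy solution, even of infinite mass.
\item[(c)] No weak solution of finite mass satisfies \eqref{Lp} for all $p>1$ and a.e.\ $\tau<t<T$.
\item[(d)] If $s\le1/2$, then (a) and (b) hold for all weak solutions with $1/u\in L^\infty_\loc(\RN\times(0,T))$, with no entropy condition.
\end{enumerate}
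\end{theorem}

\begin{remark}
(a) Thus a nonzero finite measure has an entropy solution of finite mass if and only if $m>m_c$. Negative exponents are admissible when $N=1$ and $s<1/2$.

(b) Inequality \eqref{Lp} is the one obtained for bounded data in \cite[Section 4.5]{STV19}. For $m+p>1$ the Stroock--Varopoulos inequality turns it into the form stated in the main theorem of that paper.

(c) If $\mu$ is supported in $\{|x|\le R_0\}$, then \eqref{lower}, \eqref{upper} and the smoothing effect give the global Harnack principle
\[
u(x,t)\asymp(Mt)^{\frac1{2-m}}(\ell(t)+|x|)^{-\beta}\qquad\text{whenever }\ell(t)\ge R_0 .
\]
The exponent $\beta$ is that of the self-similar solutions of \cite{STV15}. For $m=1$, \eqref{tail} is the classical tail of the fractional heat kernel.

(d) The proof of Theorem \ref{T3}(a)--(c) shows that $u=0$ a.e. It does not depend on the meaning given to the flux where $u=0$.
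\end{remark}

\section{Functional setting}

\subsection{The nonlocal gradient}
The operator $b$ is the Fourier multiplier $-i\xi|\xi|^{-2s}$, so that $\nabla\cdot b[u]=\Ls u$. It also makes sense for $N=1$, $s\ge1/2$; see \cite{BIK}. Its kernel is the odd function $zJ(z)/(2\sigma)$. Hence $b=\bin_\rho+\bout_\rho$ for every $\rho>0$, where
\begin{align*}
\bin_\rho[u](x)&=\frac1{2\sigma}\int_{B_\rho(x)}(u(y)-u(x))\,(x-y)J(x-y)\,dy,\\
\bout_\rho[u](x)&=\frac1{2\sigma}\int_{B_\rho(x)^c}u(y)\,(x-y)J(x-y)\,dy .
\end{align*}
These formulas define $b[u]\in L^2_\loc$ for $u\in H^\sigma_\loc\cap L^1(\omega\,dx)$, and
\begin{equation}\label{bbounds}
|\bin_\rho[u](x)|^2\le C\rho^{2-2\sigma}\!\int_{B_\rho(x)}\!|u(x)-u(y)|^2J(x-y)\,dy,\qquad\|\bout_\rho[u]\|_\infty\le C\rho^{1-N-2\sigma}\|u\|_1 .
\end{equation}

\subsection{Entropy dissipation}
For smooth $u$ we have the identity $\Psi'(u)\Ls u=\Ls\Psi(u)+D[u]$, which underlies the inequality of C\'ordoba and C\'ordoba \cite{CC}. Since $\Psi'=\eta'f-q$, it follows that
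\begin{equation}\label{chain}
\eta'(u)\,\nabla\cdot(f(u)b[u])=\nabla\cdot(q(u)b[u])+\Ls\Psi(u)+D[u].
\end{equation}
Exchanging $x$ and $y$ and using Tonelli's theorem, we get for measurable $u\ge0$
\begin{equation}\label{levels}
\int D[u]\,dx=\int_0^\infty\Psi''(r)P_u(r)\,dr,\qquad P_u(r)=\iint_{u(x)>r\ge u(y)}(u(x)-u(y))J(x-y)\,dx\,dy .
\end{equation}
In particular $\Psi''(r)=r^{m+p-3}$ gives $\mathcal D_p(u)$.

Finally, let $h=|u(x)-u(y)|$ and $l>0$. Suppose that $\Psi''\ge g$ at the points between $u(x)$ and $u(y)$ that lie within distance $l/2$ of $u(x)$. Integrating over an interval of length $\frac12\min(h,l)$ starting at $u(x)$, we find
\begin{equation}\label{Blow}
B(x,y)\ge\tfrac14\,g\,h\min(h,l).
\end{equation}

\section{Existence of weak solutions via an approximating problem}\label{sec:ex}

In this section and the next, $m_c<m<2$. The change $u\mapsto Mu(x,M^{m-1}t)$ allows us to take $M=1$. We put $\theta=(1-m)\beta/(2\sigma)$. The hypothesis $m>m_c$ enters through $\nu>0$ and the identities
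\begin{equation}\label{exps}
\beta-N=\frac\nu{2-m}>0,\qquad1-\theta=\frac\nu{2\sigma(2-m)}>0 .
\end{equation}
For $\ep,\delta\in(0,1]$ we consider
\begin{equation}\label{Pe}
u_t=\delta\Delta u-\nabla\cdot F,\qquad F=v^{m-1}b[u],\qquad v=u+\ep,\qquad u(0)=u_0,\tag{$P_{\ep\delta}$}
\end{equation}
where $u_0\ge0$ has mass $1$ and belongs to $W^{k,1}(\RN)$ for all $k$.

\subsection{Solutions of the approximating problem}

\begin{lemma}\label{lem:approx}
Problem \eqref{Pe} has a solution $u\in C^1([0,\infty);W^{k,1})$ for all $k$. It satisfies $0\le u\le\|u_0\|_\infty$, $\int u(t)\,dx=1$ and
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le\max\{\ep,Ct^{-N/\nu}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g>0$ be smooth, constant outside a bounded set, and equal to $(r+\ep)^{m-1}$ on $[0,\|u_0\|_\infty]$. Since $b[u]$ need not be integrable, we move $g(0)\Ls u$ into the linear part and solve
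\[
u(t)=S(t)u_0-\int_0^t\nabla\cdot S(t-\tau)\mathcal N(u(\tau))\,d\tau,\qquad\mathcal N(u)=(g(u)-g(0))\,b[u],
\]
where $S(t)=e^{t\delta\Delta}e^{-tg(0)\Ls}$. Fix $(2\sigma-1)_+<\gamma<1$ and let $X=L^1\cap C_b^\gamma$. Then $b:X\to L^\infty$ is bounded, so $\mathcal N:X\to L^1\cap L^\infty$ is Lipschitz on bounded sets. For $t\le1$ the norm of $\nabla\cdot S(t):L^1\cap L^\infty\to X$ is at most $C_\delta t^{-(1+\gamma)/2}$. The contraction principle gives a local solution, which conserves its integral. The operator $b$ has order $2\sigma-1<1$, so each substitution in the integral equation gains a fixed fraction of a derivative in both the $L^1$ and the $L^\infty$ scales. This gives the stated regularity.

At a spatial extremum $u_t=\delta\Delta u-g(u)\Ls u$, and $u\to0$ at infinity. Hence $u\ge0$, the function $U(t)=\max u(t)$ is nonincreasing, and $u$ solves \eqref{Pe}. Now $\|\mathcal N(u)\|_{L^1\cap L^\infty}$ is bounded by a constant times $\|u\|_X$, and the singular Gronwall lemma shows that $u$ is global.

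For \eqref{smooth} we use the nonlinear maximum principle of \cite{CVi}, as in \cite{C}. At a maximum point,
\[
\Ls u(x)\ge\int_{B_\rho(x)^c}(U-u(y))J(x-y)\,dy\ge cU\rho^{-2\sigma}-C\rho^{-N-2\sigma}.
\]
Taking $\rho^N$ to be a large multiple of $1/U$ gives $\Ls u(x)\ge cU^{1+2\sigma/N}$. So $U'\le-cU^{1+\nu/N}$ for a.e.\ $t$ as long as $U\ge\ep$, and \eqref{smooth} follows.
\end{proof}

The mobility $(r+\ep)^{m-1}$ is smooth on $[0,\infty)$. Thus \eqref{chain} applies to every convex $\eta\in W^{2,\infty}_\loc$ with $\eta(0)=\eta'(0)=0$. We write $q_\ep,\Psi_\ep,D_\ep$ for the corresponding quantities and obtain
\begin{gather}
\partial_t\eta(u)+\nabla\cdot(q_\ep(u)b[u])+\Ls\Psi_\ep(u)+D_\ep[u]\le\delta\Delta\eta(u),\label{entloc}\\
\int\eta(u(t))\,dx+\int_\tau^t\!\!\int D_\ep[u]\,dx\,dt'\le\int\eta(u(\tau))\,dx .\label{entglob}
\end{gather}
If $N>2s$, then $b[u]\in L^2$ and Plancherel's theorem gives
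\begin{equation}\label{second}
\frac12\frac d{dt}\|(-\Delta)^{-s/2}u\|_2^2=-\delta\|(-\Delta)^{\sigma/2}u\|_2^2-\int v^{m-1}|b[u]|^2\,dx .
\end{equation}

\subsection{Contact points}
Fix $(x,t)$ and define
\[
\xi=\frac{1-m}{2\sigma}\,\frac{\nabla v(x)}{v(x)},\qquad G(y)=\big(1+\xi\cdot(x-y)\big)J(x-y).
\]
Expanding $\nabla\cdot F$, we have $v_t-\delta\Delta v=v^{m-1}I$ at $(x,t)$, where for every $\rho>0$
\begin{equation}\label{I}
I=\mathrm{P.V.}\!\int_{B_\rho(x)}(v(y)-v(x))\,G\,dy+\int_{B_\rho(x)^c}u\,G\,dy-c_1\rho^{-2\sigma}u(x),\qquad c_1=\int_{|z|>1}J\,dz .
\end{equation}

\begin{lemma}\label{lem:contact}
Given $A\ge1$, there are $r\in(0,\frac12)$ and $C$, depending only on $A,N,s,m$, with the following property. Let $d>0$ and $\rho=rd$. Suppose that $\phi\in C^2(B_{d/2}(x))$ satisfies
\[
\phi(x)=v(x),\qquad\nabla\phi(x)=\nabla v(x),\qquad d|\nabla\phi|+d^2|D^2\phi|\le A\phi(x)\ \text{ in }B_{d/2}(x).
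\]
Then $G\ge0$ in $B_\rho(x)$ and $|G|\le Cd^{-N-2\sigma}$ outside $B_\rho(x)$. Moreover:

(a) if $v\ge\phi$ in $B_\rho(x)$, then
$\displaystyle I\ge\int_{B_\rho(x)}(v-\phi)G\,dy+\int_{B_\rho(x)^c}uG\,dy-C\phi(x)d^{-2\sigma}$;

(b) if $v\le\phi$ in $B_\rho(x)$ and $\phi(x)\ge2\ep$, then $\displaystyle I\le\int_{B_\rho(x)^c}uG\,dy$.
\end{lemma}

\begin{proof}
We have $|\xi|\le C/d$. This gives both bounds on $G$ when $r$ is small, because $(1+|\xi||z|)J(z)$ decreases with $|z|$. By Taylor's formula and the symmetry of $J$,
\[
\Big|\mathrm{P.V.}\!\int_{B_\rho(x)}(\phi(y)-\phi(x))G\,dy\Big|\le C'\phi(x)d^{-2}\rho^{2-2\sigma}=C'r^2\phi(x)\rho^{-2\sigma},
\]
with $C'$ independent of $r$. Choose $r$ so that also $C'r^2\le c_1/2$. Then (a) follows from \eqref{I} and $u(x)\le\phi(x)$, and (b) follows from \eqref{I} and $u(x)\ge\phi(x)/2$.
\end{proof}

\subsection{A lower barrier}

\begin{lemma}\label{lem:barrier}
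There are $r_0,M_0,c_0\in(0,1)$, depending only on $N,s,m$, with the following property. If $T\le1$ and
\begin{equation}\label{conf}
\int_{|y|>r_0}u(y,t)\,dy\le M_0\qquad\text{for }0\le t\le T,
\end{equation}
then $v>\phi:=(c_0t)^{1/(2-m)}\langle x\rangle^{-\beta}$ in $\RN\times[0,T]$.
\end{lemma}

\begin{proof}
We know that $v\ge\ep$, while $\phi$ vanishes at $t=0$ and at infinity. If the claim fails, there is therefore a first contact point $(x,t)$, with $t>0$. We apply Lemma \ref{lem:contact} with $d=\langle x\rangle$. Here $\xi=-\theta x/d^2$. For $|y|\le r_0$, with $r_0$ small, \eqref{exps} gives
\[
1+\xi\cdot(x-y)\ge1-\theta_+-|\theta|r_0\ge\tfrac12(1-\theta_+)>0 .
\]
Since $|x-y|\le2d$, we get $G\ge c_2d^{-N-2\sigma}$ in $B_{r_0}$, with $c_2=c_2(N,s,m)>0$.

In Lemma \ref{lem:contact}(a) we discard the nonnegative contribution of $B_\rho(x)\setminus B_{r_0}$. We use $v-\phi\ge u-\phi$ in $B_\rho(x)\cap B_{r_0}$, and $\phi(x)\le c_0^{1/(2-m)}d^{-N}$, which holds because $\beta>N$. This yields
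\[
d^{N+2\sigma}I\ge c_2\int_{B_{r_0}}(u-\phi)\,dy-CM_0-Cc_0^{1/(2-m)}\ge\frac{c_2}2,
\]
provided that $M_0$ and $c_0$ are small. At a first contact point $\phi_t-\delta\Delta\phi\ge v_t-\delta\Delta v$. As $t,\delta\le1$ and $\phi^{2-m}=c_0t\,d^{-N-2\sigma}$, we obtain
\[
\frac{C\phi}t\ge\phi_t-\delta\Delta\phi\ge\frac{c_2}2\,\phi^{m-1}d^{-N-2\sigma}=\frac{c_2}{2c_0}\,\frac\phi t .
\]
This is impossible if $c_0$ is small.
\end{proof}

\subsection{Estimate of the flux}
The singular integral $b[u]$ is not bounded on $L^1_\loc$ when $s\le1/2$, and no regularity of the data is available. We control its singular part by the dissipation of a truncated logarithmic entropy.

\begin{lemma}\label{lem:flux}
There is $\kappa=\kappa(N,s,m)\in(0,1)$ such that, if \eqref{conf} holds with $T\le1$, then
\begin{equation}\label{flux}
\int_0^t\!\!\int_{B_1}|F|\,dx\,dt'\le Ct^\kappa\qquad\text{for }0\le t\le T .
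\end{equation}
\end{lemma}

\begin{proof}
Let $0<\tau\le T$ and $Q=B_1\times(\tau/2,\tau)$. By Lemma \ref{lem:barrier} and \eqref{smooth},
\[
a:=c\,\tau^{1/(2-m)}\le v\le C\tau^{-N/\nu}=:A\qquad\text{in }Q .
\]
Hence $\tau\sup_Qv^{m-1}\le C\tau^{\kappa_0}$, where $\kappa_0=1/(2-m)$ if $m\le1$ and $\kappa_0=2\sigma/\nu$ if $m>1$.

Let $\eta''(r)=(r+\ep)^{-1}$ when $a/2<r+\ep<2A$, and $\eta''(r)=0$ otherwise. Then $\eta(r)\le r\log(4A/a)$, and \eqref{entglob} gives
\[
\iint_QD_\ep[u]\le C\log(2/\tau).
\]
For $(x,t)\in Q$ write $v=v(x,t)$ and $h=|u(x,t)-u(y,t)|$. By \eqref{Blow} with $l=v$, we have $B(x,y)\ge cv^{m-2}h\min(h,v)$. Let $|x-y|<\rho\le1$. Then
\[
v^{m-1}h\,|x-y|\le C\rho\,B(x,y)+\rho^{-1}v^m|x-y|^2 .
\]
Indeed, the first term suffices if $h\ge v$, and for $h<v$ this is Young's inequality. Multiplying by $J(x-y)$ and integrating in $y$, we get
\[
v^{m-1}|\bin_\rho[u]|\le C\rho D_\ep[u]+C\rho^{1-2\sigma}v^m .
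\]
Since the mass is $1$, we also have $\int_{B_1}v\,dx\le C$ and $\int_{B_1}|\bout_\rho[u]|\,dx\le C\rho^{-2\sigma}$. Altogether,
\[
\iint_Q|F|\le C\rho\log(2/\tau)+C\rho^{-2\sigma}\tau^{\kappa_0}.
\]
With $\rho=\tau^{\kappa_0/(1+2\sigma)}$ this is at most $C\tau^\kappa$, where $\kappa=\kappa_0/3$. Now sum over $\tau=2^{-j}t$, $j\ge0$.
\end{proof}

\subsection{Uniform estimates}

\begin{proposition}\label{prop:close}
There is $T_0=T_0(N,s,m)\in(0,1]$ such that, if $\int_{|y|>r_0/2}u_0\,dy\le M_0/2$, then \eqref{conf} holds with $T=T_0$. Moreover,
\begin{equation}\label{out}
\int_{|y|>r_0}u(y,t)\,dy\le\int_{|y|>r_0/2}u_0\,dy+Ct^\kappa\qquad\text{for }t\le T_0 .
\end{equation}
\end{proposition}

\begin{proof}
By continuity there is a largest $T\in(0,1]$ for which \eqref{conf} holds. Test \eqref{Pe} with a cutoff supported in $B_{r_0}$ and equal to $1$ in $B_{r_0/2}$. Conservation of mass and \eqref{flux} give the inequality in \eqref{out} for $t\le T$. If $T<1$, then \eqref{conf} is an equality at $t=T$, so that $M_0/2\le CT^\kappa$.
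\end{proof}

From now on $u_\ep$ is the solution of \eqref{Pe} with $\delta=\ep^2$ and $u_0=\mu*j_\ep$, where $j_\ep$ is a standard mollifier supported in $B_\ep$. We write $v_\ep$ and $F_\ep$ accordingly. The function $R^Nu_\ep(Rx,R^\nu t)$ solves \eqref{Pe} with parameters $R^N\ep$ and $R^{\nu-2}\ep^2$. If $R>2R_\mu/r_0$ and $\ep$ is small depending on $R$, it satisfies the hypothesis of Proposition \ref{prop:close}. Scaling back and using \eqref{exps}, we obtain for $t\le T_0R^\nu$
\begin{equation}\label{unif}
v_\ep(x,t)\ge(c_0t)^{\frac1{2-m}}(R^2+|x|^2)^{-\beta/2},\qquad\int_0^t\!\!\int_{B_R}|F_\ep|\,dx\,dt'\le CR\,(t/R^\nu)^\kappa .
\end{equation}
Likewise, \eqref{out} gives for every $T>0$
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \limsup_{\ep\to0}\ \sup_{t\le T}\int_{|x|>R}u_\ep(x,t)\,dx=0 .
\end{equation}

\subsection{Limit as $\ep\to0$. Proof of Theorem \ref{T1}}

\noindent\textbf{I. Compactness.} Fix $0<\tau<T$. By \eqref{smooth}, $u_\ep$ is uniformly bounded for $t\ge\tau$. Take $\eta''=(r+\ep)^{1-m}$ in \eqref{entglob}. Then $\Psi_\ep''=1$ and $\eta(r)\le r(r+\ep)^{2-m}/(2-m)$, so $u_\ep$ is bounded in $L^2(\tau,T;H^\sigma(\RN))$. By \eqref{bbounds} and \eqref{unif}, $F_\ep$ is bounded in $L^2(\tau,T;L^2_\loc)$. Hence $\partial_tu_\ep$ is bounded in $L^2(\tau,T;H^{-2}_\loc)$.

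The Aubin--Lions--Simon lemma \cite{S}, \eqref{tight} and a diagonal argument give a subsequence such that $u_\ep\to u$ a.e.\ and in $L^1(\RN\times(0,T))$ for all $T$. We may also assume that $u_\ep(t)\to u(t)$ in $L^p$, $1\le p<\infty$, for a.e.\ $t$.

For $\varphi\in C_c^\infty(\RN)$ the functions $t\mapsto\int u_\ep\varphi\,dx$ are equicontinuous on $[0,T]$; near $t=0$ this follows from \eqref{unif}. In view of \eqref{tight}, $u_\ep(t)\to u(t)$ narrowly for every $t\ge0$, and $u$ is narrowly continuous with $u(0)=\mu$. Properties 1 and 2 follow. So does \eqref{lower}, on taking $R=3R_\mu/r_0+(t/T_0)^{1/\nu}$ in \eqref{unif}.

\medskip\noindent\textbf{II. The equation.} By \eqref{bbounds}, $\bin_\rho[u_\ep-u]=O(\rho^{1-\sigma})$ in $L^2(\RN\times(\tau,T))$, uniformly in $\ep$. For fixed $\rho$, $\bout_\rho[u_\ep-u]\to0$ in $L^2(\tau,T;L^\infty)$. Therefore $b[u_\ep]\to b[u]$ in $L^2(\tau,T;L^2_\loc)$. The mobilities $v_\ep^{m-1}$ converge a.e.\ and are bounded on compact subsets of $\RN\times(0,\infty)$. Hence $F_\ep\to f(u)b[u]$ in $L^2(\tau,T;L^2_\loc)$.

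By \eqref{unif} and Fatou's lemma, both $F_\ep$ and $f(u)b[u]$ have integral $O(\tau^\kappa)$ over $B_R\times(0,\tau)$. We may thus pass to the limit in the weak formulation up to $t=0$, and $u$ is a weak solution.

\medskip\noindent\textbf{III. The inequalities.} Let $\eta$ be an entropy. Since it vanishes near $0$, the functions $q_\ep,\Psi_\ep,\Psi_\ep''$ converge to $q,\Psi,\Psi''$ uniformly on bounded sets. We pass to the limit in \eqref{entloc}, using Fatou's lemma for $D_\ep$, and obtain \eqref{entropy}.

Next let $\tau$ be a time at which $u_\ep(\tau)$ converges strongly. The right-hand side of \eqref{entglob} converges and the left-hand side is lower semicontinuous. Take $\eta''=p(p-1)r^{p-2}\mathbf 1_{\{r>k\}}$ and let $k\downarrow0$. By \eqref{levels} and monotone convergence we get \eqref{Lp}. Property 4 follows in the same way from \eqref{second}, because $\|(-\Delta)^{-s/2}\cdot\|_2$ is continuous on $L^1\cap L^2$ when $N>2s$. The case $\tau=0$ is included, since mollification does not increase these convex functionals. \qed

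\section{Behaviour at infinity}

We complete the proof of Theorem \ref{T2}; the bound \eqref{lower} was proved above. Assume that $\mu$ is supported in $\{|x|\le R_0\}$ and fix $T>0$. By \eqref{exps},
\begin{equation}\label{cstar}
c_*=(2-m)(1-\theta)\,c_{N,\sigma}.
\end{equation}
By \eqref{tight}, for each $\iota>0$ there is $R=R(\iota)$ such that $\int_{|y|>R}u_\ep(t)\,dy\le\iota$ for all $t\le T$ and all small $\ep$. Below, $o(1)$ refers to the limit $\ep\to0$.

\subsection{Upper barrier}
Let $a,t_1>0$ and $L>R_0$. For $d=|x|-L>0$ define
\[
\Phi=\big(a(t+t_1)\big)^{\frac1{2-m}}d^{-\beta},\qquad\phi=\big(\Phi^\gamma+(2\ep)^\gamma\big)^{1/\gamma},\qquad\lambda=(\Phi/\phi)^\gamma\in(0,1),
\]
where $\gamma=(2-m)/(1+\alpha)$ and $\alpha=\theta_+/(1-\theta)$. Differentiating, we find
\[
\phi_t=\frac{\lambda\phi}{(2-m)(t+t_1)}=\frac{a\lambda^{-\alpha}}{2-m}\,\phi^{m-1}d^{-N-2\sigma},\qquad\nabla\phi=-\frac{\beta\lambda\phi}d\frac x{|x|},\qquad|D^2\phi|\le\frac{C\lambda\phi}{d^2}.
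\]
For small $\ep$ we have $v_\ep<\phi$ at $t=0$, near $|x|=L$, and near infinity. If $v_\ep<\phi$ fails somewhere in $\{|x|>L\}\times[0,T]$, there is a first contact point $(x,t)$ with $t>0$. There $\Phi\le v_\ep\le C\ep^{-N}$, so $d\ge c\,\ep^{N/\beta}$ with $c$ depending on $a$ and $t_1$. As $N<\beta$, it follows that $\ep^2|\Delta\phi|=o(1)\phi_t$. Lemma \ref{lem:contact}(b) now gives
\begin{equation}\label{upcontact}
(1-o(1))\,\frac{a\lambda^{-\alpha}}{2-m}\le d^{N+2\sigma}\int_{B_\rho(x)^c}u_\ep G\,dy .
\end{equation}
We rule this out for two choices of the parameters.

\medskip\noindent\textbf{I. Large $a$.} The right-hand side of \eqref{upcontact} is at most $C$. So there is no contact if $a=a(N,s,m)$ is large. Letting $\ep\to0$, $t_1\to0$ and $L\downarrow R_0$ proves \eqref{upper}.

\medskip\noindent\textbf{II. Any $a>c_*$.} Take $R=R(\iota)$ and $L>R_0+R/\iota$, with $\iota$ small. For $|y|\le R$ we have $d\le|x-y|$. Since $\xi=-\theta\lambda x/(d|x|)$,
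\[
d^{N+2\sigma}G(y)=c_{N,\sigma}\Big(\frac d{|x-y|}\Big)^{N+2\sigma-1}\Big(\frac d{|x-y|}-\theta\lambda\,\frac{x\cdot(x-y)}{|x||x-y|}\Big)\le c_{N,\sigma}(1-\theta\lambda)+C\iota .
\]
The mass outside $B_R$ contributes at most $C\iota$ to \eqref{upcontact}. On the other hand,
\[
(1-\theta)\lambda^{-\alpha}\ge(1-\theta)\big(1+\alpha(1-\lambda)\big)\ge1-\theta\lambda\ge1-\theta_+ .
\]
By \eqref{cstar}, inequality \eqref{upcontact} then implies $(a/c_*-1-o(1))(1-\theta_+)\le C\iota$. This is false for small $\iota$ and $\ep$. Letting $\ep\to0$ and $t_1\to0$, we get $u\le(at)^{1/(2-m)}(|x|-L)^{-\beta}$ for $|x|>L$ and $t\le T$. This proves the upper half of \eqref{tail}.

\subsection{Lower barrier}
Let $0<a<c_*$, let $\iota$ be small, and take $R=R(\iota)$. Choose $S\ge R/\iota$ with $(aT)^{1/(2-m)}S^{N-\beta}\le\iota$, and set
\[
\phi=(at)^{\frac1{2-m}}(|x|+L)^{-\beta}.
\]
By \eqref{unif} we can fix $L$ so large that $v_\ep>\phi$ for $|x|\le S$, $t\le T$ and all small $\ep$. A first contact point must then have $|x|>S$.

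We apply Lemma \ref{lem:contact}(a) with $d=|x|$. Put $\lambda=|x|/(|x|+L)$, so that $\xi=-\theta\lambda x/|x|^2$. The ball $B_R$ is disjoint from $B_\rho(x)$, and $|x|^{N+2\sigma}G\ge c_{N,\sigma}(1-\theta\lambda)-C\iota$ in $B_R$. Also $\phi(x)\le\iota|x|^{-N}$ and $\ep^2|\Delta\phi|=o(1)\phi_t$. Hence
\[
(1+o(1))\,\frac a{2-m}\,\lambda^{N+2\sigma}\ge c_{N,\sigma}(1-\theta\lambda)-C\iota .
\]
Since $(1-\theta)\lambda^{N+2\sigma}\le(1-\theta)\lambda\le1-\theta\lambda$, this and \eqref{cstar} imply $(1-a/c_*-o(1))(1-\theta_+)\le C\iota$. This is again false for small $\iota$ and $\ep$. Thus $u\ge\phi$ for $t\le T$, which completes the proof of \eqref{tail} and of Theorem \ref{T2}. \qed

\section{Non-existence for $m\le m_c$}

\subsection{Dissipation at low levels}

\begin{lemma}\label{lem:P}
Let $0\le g\in L^1(\RN)$, $g\not\equiv0$, and $E_r=\{g>r\}$. If $r>0$ and $|E_r|>0$, then
\begin{equation}\label{iso}
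P_g(r)\ge c\,|E_r|^{-2\sigma/N}\int(g-r)_+\,dx .
\end{equation}
If $m\le m_c$, then $r^{m-1}P_g(r)\to\infty$ as $r\to0$.
\end{lemma}

\begin{proof}
Among the sets $E$ of given measure, $\int_{E^c}J(x-y)\,dy$ is smallest for the ball centred at $x$. It is therefore at least $c|E|^{-2\sigma/N}$; see also \cite[Lemma 6.1]{DPV}. Since $g(x)-g(y)\ge g(x)-r$ for $x\in E_r$ and $y\notin E_r$, we get \eqref{iso}. Consequently
\[
r^{m-1}P_g(r)\ge c\,r^{m-m_c}\big(r|E_r|\big)^{-2\sigma/N}\int(g-r)_+\,dx .
\]
As $r\to0$, dominated convergence gives $r|E_r|\to0$, and the last integral tends to $\|g\|_1>0$.
\end{proof}

\subsection{A weighted entropy estimate}
For $k>0$ let $\eta_k$ be the entropy with $\eta_k''(r)=kr^{-2}\mathbf 1_{\{r>k\}}$, that is,
\[
\eta_k(r)=r-k-k\log(r/k)\quad\text{for }r>k .
\]
Then $0\le\eta_k(r)\le r$, and $\eta_k(r)\to r$ as $k\to0$. Let $D_k$ be its dissipation. By \eqref{levels},
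\begin{equation}\label{Dk}
\int D_k[u]\,dx\ge\frac12\inf_{k<r<2k}r^{m-1}P_u(r).
\end{equation}
Following \cite{BV}, we use the weight $\chi_R=\langle x/R\rangle^{-N-2\sigma}$, $R\ge1$.

\begin{lemma}\label{lem:weight}
Let $m<2$, $\tau_0\ge0$, and let $u$ be an entropy solution with $u\le A$ in $\RN\times(\tau_0,T)$. Then, for a.e.\ $\tau_0<\tau<t<T$,
\begin{equation}\label{weighted}
\int\eta_k(u(t))\chi_R\,dx+\frac12\int_\tau^t\!\!\int D_k[u]\chi_R\,dx\,dt'\le e^{CR^{-\sigma}}\int\eta_k(u(\tau))\chi_R\,dx,
\end{equation}
where $C$ may depend on $k,A,T$ and $u$, but not on $R,\tau,t$.
\end{lemma}

\begin{proof}
Let $w=(u-k)_+$. The quantities $|q(u)|$, $\Psi(u)$ and $w^2$ are all at most $C\eta_k(u)$, and $\eta_k(u)\le Cw^2$. Since $\Psi''\ge c$ on $(k,A]$, inequality \eqref{Blow} with $l=w(x)$ gives
\[
B(x,y)\ge c\,w(x)|u(x)-u(y)|^2 .
\]
By \eqref{bbounds}, it follows that $|q(u)||\bin_1[u]|\le CwD_k[u]^{1/2}$. In $\bout_1[u](x)$ we use $u\le A$ for $|y|\le2\langle x\rangle$, and the bound in $L^1(\omega\,dx)$ for the remaining $y$. This gives $|\bout_1[u]|\le C\langle x\rangle^{1-\sigma}$.

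We test \eqref{entropy} with $\chi=\chi_R\,\zeta(x/S)^2$, where $S\ge R$ and $\zeta$ is a cutoff equal to $1$ in $B_1$. This function satisfies
\[
|\nabla\chi|\le\frac{C(\chi\chi_R)^{1/2}}{R+|x|},\qquad|\Ls\chi|\le CR^{-2\sigma}\chi_R .
\]
For the second bound, scale to $R=1$ and split the integral at $|x-y|=1$. The inner part is controlled by $|D^2\chi|\le C\chi_1$, and the outer part by $\chi_1*\chi_1\le C\chi_1$. Young's inequality now gives
\[
q(u)\,b[u]\cdot\nabla\chi-\Psi(u)\Ls\chi\le\tfrac12D_k[u]\chi+CR^{-\sigma}\eta_k(u)\chi_R .
\]
We absorb the first term, let $S\to\infty$ and apply Gronwall's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
In what follows, $R$, $k$ and $p$ run through sequences, so that the exceptional sets of times can be united.

\medskip\noindent\textbf{Parts (a) and (b).} In case (a) take any $\tau_0>0$ and let $M=\|u\|_{L^\infty(0,T;L^1)}$. The integral on the right of \eqref{weighted} is at most $M$.

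In case (b) take $\tau_0=0$ and $M=\|u_0\|_1$. The weak formulation and the boundedness of $u$ imply that $\int u(\tau)\chi_R\,dx\to\int u_0\chi_R\,dx\le M$ as $\tau\to0$ outside a null set. We let $\tau\to0$ in \eqref{weighted}.

In both cases, letting $R\to\infty$ we find for a.e.\ $\tau<t$ in $(0,T)$
\[
\int\eta_k(u(t))\,dx+\frac12\int_\tau^t\!\!\int D_k[u]\,dx\,dt'\le M,
\]
with $M$ independent of $k$. As $k\to0$, the first term shows that $u(t)\in L^1$ for a.e.\ $t$. By \eqref{Dk} and Lemma \ref{lem:P}, $\int D_k[u(t')]\,dx\to\infty$ at a.e.\ time $t'$ with $u(t')\not\equiv0$. By Fatou's lemma these times form a null set. Hence $u=0$ a.e., which contradicts Definition \ref{def:weak}(ii).

\medskip\noindent\textbf{Part (c).} Let $0\le g\in L^1$, $g\not\equiv0$. By \eqref{levels}, for every $k>0$,
\[
(p-1)\mathcal D_p(g)\ge(p-1)\int_0^kr^{p-2}\,r^{m-1}P_g(r)\,dr\ge k^{p-1}\inf_{0<r<k}r^{m-1}P_g(r).
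\]
Lemma \ref{lem:P} shows that $(p-1)\mathcal D_p(g)\to\infty$ as $p\downarrow1$. The right-hand side of \eqref{Lp} is at most $\|u(\tau)\|_\infty^{p-1}\|u(\tau)\|_1$, which stays bounded. Fatou's lemma again gives $u=0$ a.e.

\medskip\noindent\textbf{Part (d).} This follows from (a), (b) and Proposition \ref{prop:auto} below. \qed

\section{Comments and open problems}

\noindent$\bullet$ \textbf{Infinite propagation for all entropy solutions.} Theorem \ref{T2} concerns the solutions constructed here, but a weak form of it holds for every entropy solution. Let $1<m<2$ and suppose that an entropy solution vanishes outside a ball $B_\rho$ during a time interval. Its mass $M$ is then constant on that interval; suppose $M>0$. Letting $R\to\infty$ in \eqref{weighted}, we get for small $k$
\[
\frac12\int_\tau^t\!\!\int D_k[u]\,dx\,dt'\le\int\big(u-\eta_k(u)\big)(t)\,dx\le|B_\rho|\,k\big(1+\log(A/k)\big).
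\]
By \eqref{iso} and \eqref{Dk}, the left-hand side is at least $ck^{m-1}$, with $c>0$ independent of $k$. This is impossible as $k\to0$.

\medskip\noindent$\bullet$ \textbf{The role of admissibility.} Theorem \ref{T3} does not cover arbitrary distributional solutions. In particular, for $s>1/2$ it requires \eqref{entropy} or \eqref{Lp}. In that range the diffusion has order less than one, and for the fractal Burgers equation of such order there are weak solutions which violate the entropy condition \cite{AA}. We do not know whether such solutions, with finite mass, exist for \eqref{P} when $m\le m_c$.

\medskip\noindent$\bullet$ \textbf{Data of infinite mass.} The self-similar solutions of \cite{STV15} with $m\le m_c$ decay like $|x|^{-2\sigma/(1-m)}$, which just fails to be integrable at $m=m_c$. It would be interesting to characterize the data of infinite mass that admit a solution.

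\medskip\noindent$\bullet$ \textbf{Uniqueness and large times.} Uniqueness in several dimensions remains open. So does convergence to the self-similar solution. For compactly supported data, Theorem \ref{T2} gives its size and its tail, but not its profile.

\section{Appendix: the entropy condition for $s\le1/2$}

The following argument adapts the commutator estimate of Constantin, E and Titi \cite{CET}.

\begin{proposition}\label{prop:auto}
Let $s\le1/2$. Every weak solution with $1/u\in L^\infty_\loc(\RN\times(0,T))$ is an entropy solution.
\end{proposition}

\begin{proof}
Fix $0\le\varphi\in C_c^\infty(\RN\times(0,T))$. All norms below are taken on a fixed neighbourhood of its support, near which $u$ is bounded above and away from zero. Write $b=b[u]$, and let a subscript $\rho$ denote convolution in $x$ with $j_\rho$. Then $b[u_\rho]=b_\rho$ and
\[
\partial_tu_\rho+\nabla\cdot(f(u_\rho)b_\rho)=\nabla\cdot r_\rho,\qquad r_\rho=\big(f(u_\rho)-f(u)_\rho\big)b_\rho+\big(f(u)_\rho b_\rho-(f(u)b)_\rho\big).
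\]
Multiply by $\eta'(u_\rho)\varphi$, whose gradient is $O(1/\rho)$, and use \eqref{chain}. We obtain the tested form of \eqref{entropy} for $u_\rho$, with an error at most $C\|r_\rho\|_1/\rho$. The dissipation passes to the limit by Fatou's lemma, and the other terms converge. So it suffices to prove that $\|r_\rho\|_1=o(\rho)$ along a sequence.

Let $\Omega(\rho)^2=\rho^{-N}\int_{|z|<\rho}\|u(\cdot+z)-u\|_2^2\,dz$. The $H^\sigma$ regularity of $u$ gives $\int_0^{\rho_0}\Omega^2\rho^{-1-2\sigma}d\rho<\infty$ for small $\rho_0$. Since $1/(\rho\log(1/\rho))$ is not integrable at $0$, there is a sequence $\rho\to0$ along which
\[
\Omega(\rho)^2\rho^{-2\sigma}\log(1/\rho)\to0 .
\]
The multiplier $b$ has order $2\sigma-1\ge0$ and its kernel is smooth away from $0$. Hence $b[u]\in L^2_tH^{1-\sigma}_x$ locally, and $\|b(\cdot+z)-b\|_2\le C|z|^{1-\sigma}$. Splitting $b[u_\rho]$ at radius $\rho$ gives $\|b_\rho\|_\infty\le C\rho^{1-2\sigma}\log(1/\rho)$.

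By Taylor's formula, $\|f(u_\rho)-f(u)_\rho\|_1\le C\Omega^2$. The second term of $r_\rho$ is a covariance with respect to $j_\rho$, so by the Cauchy--Schwarz inequality its $L^1$ norm is at most $C\Omega\rho^{1-\sigma}$. Therefore
\[
\rho^{-1}\|r_\rho\|_1\le C\Omega^2\rho^{-2\sigma}\log(1/\rho)+C\Omega\rho^{-\sigma},
\]
which tends to $0$ along the sequence.
\end{proof}

\end{document}
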